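\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\QED}{\hfill\rule{1.3ex}{1.3ex}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\GF}{\mathrm{GF}}
\allowdisplaybreaks

\title{Multiround Private Information Retrieval:\\ A Short Proof of the Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun and Jafar proved that private information retrieval with $K$ messages and $N$ replicated databases, any $T$ of which may collude, has capacity $(1+T/N+\cdots+T^{K-1}/N^{K-1})^{-1}$, even if the queries are adapted over many rounds and a vanishing error probability is allowed. We give a short, self-contained proof of both directions. The achievable scheme is defined by one formula. The user downloads one symbol for each cell of a $K$-dimensional cube of side $N$, omitting a corner of side $T$, and decodes message $k$ along the lines in direction $k$. No recursion, layering or enumeration of types of sums is needed. The converse rests on one lemma, in which Han's inequality is replaced by the fact that the $T$ largest of $N$ numbers make up at least a fraction $T/N$ of their sum.
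\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{CKGS}, $K$ independent messages are replicated at $N$ databases, and a user wants to obtain one message while hiding its index. A scheme is $T$-private if the index stays hidden from every coalition of $T$ databases. Its rate is the message size divided by the total download, and the best possible rate is the capacity. Sun and Jafar determined the capacity for $T=1$ in \cite{SJ-PIR} and for general $T$ in \cite{SJ-TPIR}. It equals
\begin{equation}
C=\left(1+T/N+T^2/N^2+\cdots+T^{K-1}/N^{K-1}\right)^{-1}. \label{eq:C}
\end{equation}
These two papers allow one round of queries. The main theorem of \cite{SJ-MPIR} states that (\ref{eq:C}) is also the capacity of multiround $T$-private PIR (MTPIR), where queries may depend on earlier answers. Our purpose is to simplify the proof of that theorem.\footnote{The storage overhead example in \cite[Theorem 2]{SJ-MPIR} is a separate result and is not treated here.}

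The longer half of the proof is achievability, which \cite{SJ-MPIR} imports from \cite{SJ-TPIR}. That scheme is built in layers, consisting of sums over one message, two messages, and so on. The number of sums of each type is balanced against the side information in the previous layer, and MDS codes whose lengths depend on the layer tie the layers together. Later schemes reduce the message size and the field size while keeping this organization by types \cite{ZX,XZ,XZZ}. For instance, Xu and Zhang \cite{XZ} need only one MDS code of length $N$, but they must solve recurrences for the numbers of sums and construct matrices that place the sums, separately for $N\ge 2T$ and $N<2T$. D'Oliveira and El Rouayheb \cite{DE} instead start from a scheme of rate $1-T/N$, refine it for two messages, and then lift it to more messages.

For $T=1$ there is a much simpler scheme, due to Tian, Sun and Chen \cite{TSC}. Their queries are the cells of a $K$-dimensional cube of side $N$, and each cell belongs to the database given by its coordinate sum modulo $N$. To retrieve message $k$, the user queries one random line in direction $k$. This does not withstand collusion, since two cells of a line reveal its direction. Our first contribution is to show that the cube nevertheless gives an equally direct scheme for every $T$. The user queries \emph{all} the lines at once, so the set of cells reveals nothing. The direction survives only in linear dependencies that no $T$ databases can see. To our knowledge this construction is new, although its ingredients are not. The cube, the assignment of cells and the use of a dummy coordinate value come from \cite{TSC}, and several dummy values are used for coded storage without collusion in \cite{ZTSL}. Random bases and MDS-coded interference come from \cite{SJ-TPIR}. The decoding on a single line is that of the schemes of rate $1-T/N$ in \cite{FGHK,DE}.

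Our second contribution is a shorter converse. The converse in \cite{SJ-MPIR} uses two lemmas, an average over all coalitions, and Han's inequality in each round. Recent converses for colluding databases likewise rely on Han's inequality \cite{NAU,SZ} or on the fractional form of Shearer's lemma \cite{DPKK}. We keep Sun and Jafar's strategy of revealing the messages one at a time and switching the desired index inside a coalition's view. However, we expand the download one answer at a time, as in the chain rule proof of Shearer's lemma (see \cite{Rad}). This one expansion handles adaptivity and collusion together, and only one coalition has to be considered. Running the induction on the entropy of the answers then makes the second lemma of \cite{SJ-MPIR} unnecessary.

\bigskip
{\it Notation: We write $[a:b]$ for $\{a,\ldots,b\}$ and $X_{a:b}$ for $(X_a,\ldots,X_b)$; both are empty if $a>b$. Equality in distribution is written $X\sim Y$, and $\langle v,w\rangle=\sum_i v_iw_i$. Entropies are in bits.}

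\section{Problem Statement}

We use the model of \cite{SJ-MPIR} with replicated storage. Let $K\ge1$ and $1\le T\le N$. Every database stores $W=(W_1,\ldots,W_K)$, where the $W_k$ are independent and uniform on $\{0,1\}^L$. The user has private randomness $\mathbb{F}$. The databases have randomness $\mathbb{G}$, which is known to everyone. The variables $\mathbb{F},\mathbb{G},W$ and the desired index are independent. Put $\Omega=(\mathbb{F},\mathbb{G})$.

In each of $\Gamma$ rounds, the user sends a query to every database and receives an answer. Number these $N\Gamma$ exchanges round by round, in a fixed order within each round, and let $n(i)$ be the database in exchange $i$. When $W_k$ is desired, the query and answer in exchange $i$ are $Q_i^{[k]}$ and $A_i^{[k]}$, and $A^{[k]}$ is the list of all answers. Every multiround scheme satisfies
\begin{align}
&Q_i^{[k]} \text{ is a function of } \Omega \text{ and } A^{[k]}_{1:i-1}, \label{eq:Q}\\
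&A_i^{[k]} \text{ is a function of } W,\ \mathbb{G} \text{ and the queries } Q_{i'}^{[k]} \text{ with } i'\le i,\ n(i')=n(i). \label{eq:A}
\end{align}

The \emph{view} $V_\cT^{[k]}$ of a coalition $\cT\subseteq[1:N]$ is the list that starts with $\mathbb{G}$ and continues with $Q_i^{[k]},A_i^{[k]}$ for each $i$ with $n(i)\in\cT$, in increasing order of $i$. We require
\begin{equation}
\text{[$T$-Privacy]}\qquad (V_\cT^{[k]},W)\sim(V_\cT^{[k']},W)\qquad\text{for all } k,k' \text{ and all } \cT \text{ with } |\cT|=T. \label{eq:priv}
\end{equation}

The rate is $R=L/D$, where $D$ is the expected total number of downloaded bits. By (\ref{eq:priv}), $D$ does not depend on $k$. Answers are self-delimiting, so for each value of $\Omega$ the concatenated answers form a prefix-free code for $A^{[k]}$. Hence\footnote{This convention is implicit in \cite{SJ-MPIR}, where (\ref{eq:D}) is used in the same way. Some such convention is necessary. If answer lengths were conveyed for free, a database holding a single one-bit message could signal $0$ by silence and achieve rate $2$.}
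\begin{equation}
H(A^{[k]}\mid\Omega)\le D. \label{eq:D}
\end{equation}

The user estimates $W_k$ from $(A^{[k]},\Omega)$, which also determines the queries. Let $P_e$ be the largest error probability over $k$. (Since $K$ is fixed, using the average instead does not change the capacities below.) Put
\begin{equation}
\text{[Correctness]}\qquad \Delta=\max_k H(W_k\mid A^{[k]},\Omega). \label{eq:corr}
\end{equation}
Then $\Delta=0$ if $P_e=0$, and $\Delta\le 1+P_eL$ in general by Fano's inequality \cite{CT}.

The zero-error capacity $C_o$ is the supremum of the rates of schemes with $P_e=0$. The $\epsilon$-error capacity $C_\epsilon$ is the supremum of all $R$ for which some sequence of schemes of rate at least $R$ has $L\to\infty$ and $P_e\to0$.

\section{Results}

We prove the capacity theorem in its full generality.

\begin{theorem}[Sun and Jafar {\cite[Theorem 1]{SJ-MPIR}}]\label{thm:main}
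For all $K\ge1$ and $1\le T\le N$, and any number of rounds, MTPIR has
\[
C_o=C_\epsilon=C=\left(1+T/N+T^2/N^2+\cdots+T^{K-1}/N^{K-1}\right)^{-1}.
\]
\end{theorem}

Achievability is proved in Section \ref{sec:ach} and the converse in Section \ref{sec:conv}. We note three features of the proof.
\begin{enumerate}
\item The scheme is single-round, linear and zero-error, and its download is constant. So the proof also recovers the conclusion of \cite{SJ-MPIR} that interaction, non-linearity and vanishing error do not raise the capacity, whether $D$ is the expected or the maximum download.
\item The converse gives $D\ge (L-\Delta)/C$ for each individual scheme. The number of rounds does not appear in this bound and may grow arbitrarily with $L$.
\item For $T<N$ the scheme uses $(N-T)N^{K-1}$ symbols per message, over a field with at least $N$ elements. The scheme of \cite{SJ-TPIR} uses $N^K$ symbols and a field whose size in general grows with $K$. We do not try to match the optimized message and field sizes of \cite{ZX,XZ,XZZ}.
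\end{enumerate}

\section{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}

We begin with a small example. The general proof does not depend on it.

\subsection{An example with $K=2$, $N=3$, $T=2$}

Each message has three bits. Let $a_{1:3}$ and $b_{1:3}$ be the images of $W_1$ and $W_2$ under two independent, uniformly random invertible binary matrices known only to the user. The download fills a $3\times3$ square except for a $2\times2$ corner.
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\text{Database} & W_1\text{ desired} & W_2\text{ desired}\\[3pt]
\begin{array}{|c|c|c|}\hline 2&3&1\\\hline 3&1&2\\\hline 1&2&3\\\hline\end{array}
&
\begin{array}{|c|c|c|}\hline 0&0&b_1\\\hline 0&0&b_2\\\hline a_1&a_2&a_3+b_1+b_2\\\hline\end{array}
&
\begin{array}{|c|c|c|}\hline 0&0&b_1\\\hline 0&0&b_2\\\hline a_1&a_2&a_1+a_2+b_3\\\hline\end{array}
\end{array}
\]
The user decodes $W_1$ column by column, or $W_2$ row by row. In each case the first two entries cancel the interference in the third. Whichever message is desired, any two databases see two random, linearly independent forms in each message. The rate is $3/5=C$.

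\subsection{The scheme for arbitrary $K$, $N$, $T$}

If $T=N$, then $C=1/K$ and the user downloads everything from one database. So let $T<N$. Take a power of two $q\ge N$ and an $N\times T$ matrix $(g_{ts})$ over $\GF(q)$ in which any $T$ rows are linearly independent. The Vandermonde matrix $g_{ts}=\alpha_t^{s-1}$, with distinct $\alpha_1,\ldots,\alpha_N$, will do.

Call the elements of $[1:N]^K$ \emph{cells}, and assign cell $x$ to the database $n$ with
\[
n\equiv x_1+\cdots+x_K \pmod N .
\]
Message $j$ will appear only in the cells of
\[
\cX_j=\{x: x_j>T\},\qquad |\cX_j|=\ell=(N-T)N^{K-1}.
\]
Let $L=\ell\log_2q$ and regard each message as a vector in $\GF(q)^\ell$. Independently for each $j$, the user privately draws a uniformly random basis $(u_j(x))_{x\in\cX_j}$ of $\GF(q)^\ell$. Nothing so far depends on the desired index.

\paragraph{Queries and answers.}
Suppose that $W_k$ is desired. Write a cell as $x=(y,t)$, where $t=x_k$ and $y=(x_j)_{j\ne k}$. The $N$ cells with a given $y$ form a \emph{line}. Each line contains exactly one cell of each database, and for $j\ne k$ the set $\cX_j$ is a union of lines. Define
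\begin{equation}
v_j(y,t)=
\begin{cases}
0 & \text{if } (y,t)\notin\cX_j,\\[2pt]
u_k(y,t) & \text{if } (y,t)\in\cX_j \text{ and } j=k,\\[2pt]
\sum_{s=1}^T g_{ts}\,u_j(y,s) & \text{if } (y,t)\in\cX_j \text{ and } j\ne k.
\end{cases}\label{eq:v}
\end{equation}
Each database receives $v_1(x),\ldots,v_K(x)$ for each of its cells $x$, listed in lexicographic order of $(x_1,\ldots,x_K)$. For each of its cells outside the corner $[1:T]^K$, it returns the symbol
\[
c(x)=\sum_{j=1}^K\langle v_j(x),W_j\rangle .
\]
In the corner every $v_j(x)$ is zero, so the user knows that $c(x)=0$ there without downloading it.

\paragraph{Correctness.}
Fix a line $y$. By (\ref{eq:v}),
\[
c(y,t)=\langle v_k(y,t),W_k\rangle+\sum_{s=1}^T g_{ts}z_s,
\qquad\text{where}\quad z_s=\sum_{j\ne k:\ y_j>T}\langle u_j(y,s),W_j\rangle .
\]
For $t\le T$ the first term is zero, so these $T$ equations determine $z_1,\ldots,z_T$. The other equations then give $\langle u_k(y,t),W_k\rangle$ for all $t>T$. From all the lines together, the user learns $\langle u_k(x),W_k\rangle$ for every $x\in\cX_k$. This determines $W_k$, because the $u_k(x)$ form a basis.

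\paragraph{Privacy.}
Fix a coalition $\cT$ of size $T$, and let $\cY_j$ be the set of its cells in $\cX_j$. This set does not depend on $k$. We claim that, for every $k$, the family $(v_j(x))_{x\in\cY_j}$ is uniformly distributed over the linearly independent families in $\GF(q)^\ell$ indexed by $\cY_j$.

First, the family is linearly independent. For $j=k$ it is part of a basis. For $j\ne k$, the coalition holds exactly $T$ cells of each line $y$ in $\cX_j$. Their vectors are obtained from $u_j(y,1),\ldots,u_j(y,T)$ by an invertible $T\times T$ submatrix of $(g_{ts})$, and different lines use disjoint sets of basis vectors.

Second, let $M$ be any fixed invertible $\ell\times\ell$ matrix. Replacing every $u_j(x)$ by $Mu_j(x)$ preserves the distribution of the basis and replaces every $v_j(x)$ by $Mv_j(x)$. Any two linearly independent families indexed by $\cY_j$ are related by such an $M$, so they are equally likely. This proves the claim.

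The $K$ families are independent of one another, and all other vectors sent to $\cT$ are zero. Thus the joint distribution of the queries to $\cT$ does not depend on $k$. These queries are independent of $W$, and the answers are a fixed function of the queries and $W$, so (\ref{eq:priv}) holds.

\paragraph{Rate.}
One symbol is downloaded for each cell outside the corner, so
\[
R=\frac{(N-T)N^{K-1}}{N^K-T^K}=\frac{1-T/N}{1-(T/N)^K}=C .
\]
For longer messages, run the scheme independently on successive blocks, padding the last block if necessary. The error remains zero and the rate tends to $C$. Hence $C_o\ge C$ and $C_\epsilon\ge C$. \QED

\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:conv}

We need one lemma. Informally, some coalition learns from its view at least a fraction $T/N$ of what the user learns about $W$. By privacy it learns just as much when a different message is desired, and it never learns more than the user. A number above a relation refers to the property that justifies it.

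\begin{lemma}\label{lem:switch}
For every function $Z$ of $W$ and all $k,k'\in[1:K]$,
\begin{equation}
H(A^{[k']}\mid\Omega,Z)\ \ge\ \frac TN\,H(A^{[k]}\mid\Omega,Z). \label{eq:switch}
\end{equation}
\end{lemma}

\noindent{\it Proof:} For each exchange $i$, credit database $n(i)$ with the number $H(A_i^{[k]}\mid A^{[k]}_{1:i-1},\Omega,Z)$. By the chain rule, the credits add up to $H(A^{[k]}\mid\Omega,Z)$. Let $\cT$ consist of $T$ databases with the largest total credits. This is a fixed set, not a random one. For $n(i)\in\cT$, let $P_i$ be the part of the list $V_\cT^{[k]}$ that precedes $A_i^{[k]}$. By (\ref{eq:Q}), $P_i$ is a function of $(A^{[k]}_{1:i-1},\Omega)$. By (\ref{eq:A}), $A_i^{[k]}$ is a function of $(P_i,W)$. Therefore
\begin{align}
\frac TN\,H(A^{[k]}\mid\Omega,Z)
&\le \sum_{i:\,n(i)\in\cT}H(A_i^{[k]}\mid A^{[k]}_{1:i-1},\Omega,Z)\notag\\
&\overset{(\ref{eq:Q})}{\le} \sum_{i:\,n(i)\in\cT}H(A_i^{[k]}\mid P_i,Z)\notag\\
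&\overset{(\ref{eq:A})}{=} \sum_{i:\,n(i)\in\cT}I(W;A_i^{[k]}\mid P_i,Z)\notag\\
&\le I(W;V_\cT^{[k]}\mid Z)\label{eq:chain}\\
&\overset{(\ref{eq:priv})}{=} I(W;V_\cT^{[k']}\mid Z)\notag\\
&\overset{(\ref{eq:Q})}{\le} I(W;\Omega,A^{[k']}\mid Z)\notag\\
&\le H(A^{[k']}\mid\Omega,Z).\label{eq:last}
\end{align}
For (\ref{eq:chain}), expand $I(W;V_\cT^{[k]}\mid Z)$ by the chain rule along the list and drop the non-negative terms that belong to $\mathbb{G}$ and to the queries. For (\ref{eq:last}), use $I(W;\Omega\mid Z)=0$, which holds because $\Omega$ is independent of $W$ and $Z$ is a function of $W$. \QED

\subsection*{The rate bound}

Put $d_k=H(A^{[k]}\mid\Omega,W_{1:k-1})$ for $k\in[1:K]$, and $d_{K+1}=0$. Then
\[
d_k=I(W_k;A^{[k]}\mid\Omega,W_{1:k-1})+H(A^{[k]}\mid\Omega,W_{1:k})
\ \ge\ (L-\Delta)+\frac TN\,d_{k+1}.
\]
The first term is bounded using $H(W_k\mid\Omega,W_{1:k-1})=L$ and (\ref{eq:corr}). The second is bounded by Lemma~\ref{lem:switch} with $Z=W_{1:k}$ if $k<K$, and is non-negative if $k=K$. Iterating,
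\[
D\overset{(\ref{eq:D})}{\ge} d_1\ge (L-\Delta)\left(1+\frac TN+\cdots+\frac{T^{K-1}}{N^{K-1}}\right)=\frac{L-\Delta}{C}.
\]
So every scheme satisfies $R\,(1-\Delta/L)\le C$. For a zero-error scheme $\Delta=0$, which gives $C_o\le C$. If $L\to\infty$ and $P_e\to0$, then $\Delta/L\to0$, which gives $C_\epsilon\le C$. Together with Section \ref{sec:ach}, this proves Theorem \ref{thm:main}. \QED

\section{Conclusion}

We have derived Sun and Jafar's capacity theorem for MTPIR from elementary linear algebra and the basic properties of entropy. Each direction explains one form of the capacity. In the scheme, $C=(N-T)N^{K-1}/(N^K-T^K)$ is the number of cells that carry the desired message, divided by the number of cells outside the corner. In the converse, the geometric series $1/C$ arises because each revealed message contributes $L-\Delta$ bits, and each change of the desired index retains at least a fraction $T/N$ of the remaining entropy.

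\end{document}
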